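\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{problem}{Problem}

\newcommand{\Cantor}{{\mathcal C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cyl}[1]{\langle #1\rangle}

\begin{document}

\title[On H\"older homeomorphic product measures]
{On H\"older homeomorphic product measures on the Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dougherty and Mauldin proved that the Bernoulli measures $\mu(r)$ and
$\mu(s)$ are homeomorphic if $r$ and $s$ are binomially equivalent and
refinable. We show that any two homeomorphic Bernoulli measures, on
arbitrary finite alphabets, are related by a homeomorphism which is
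H\"older in both directions and is computed in linear time by a finite
automaton with queues. The proof replaces refinability by a finite
condition which is both necessary and sufficient. We then show that two
natural strengthenings are false. For two-letter measures the H\"older
exponent cannot be taken close to $1$, except for the trivial pairs and
the pair found by Navarro-Berm\'udez and Oxtoby. And there are
homeomorphic, fully supported Markov measures such that every continuous
map taking the first to the second must read exponentially many letters
to write $n$ letters.
\end{abstract}

\maketitle

Borel measures $\mu$ on $X$ and $\mu'$ on $X'$ are called
{\it homeomorphic} if $\mu'=\mu h^{-1}$ for some homeomorphism
$h\colon X\to X'$. On a cube this is a coarse relation. By the theorem of
Oxtoby and Ulam \cite{OU}, every nonatomic probability measure of full
support which vanishes on the boundary is homeomorphic to Lebesgue
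measure. On the Cantor set the relation is much finer, because the
measures of the clopen sets have to match, and it is already hard to
understand for product measures.

A {\it partition of $1$} will mean a list $p=(p_1,\dots,p_d)$ of $d\ge2$
positive numbers with sum $1$. We write $\Cantor_p$ for the space
$\{1,\dots,d\}^{\N}$ carrying the Bernoulli measure $\mu(p)$ with these
weights, and $\mu(r)$ for $\mu(r,1-r)$. For a finite word $w$, the
cylinder $\cyl w$ consists of the sequences beginning with $w$, and $p_w$
denotes its measure.

Navarro-Berm\'udez \cite{NB} proved that, for rational or transcendental
$r$, the measure $\mu(s)$ is homeomorphic to $\mu(r)$ only when $s$ is $r$
or $1-r$. The first nontrivial homeomorphic pair is due to
Navarro-Berm\'udez and Oxtoby \cite{NBO}. It is $\mu(\lambda)$ and
$\mu(\lambda^2)$, where $\lambda^3+\lambda^2=1$. A general result was
obtained by Dougherty and Mauldin. The numbers $r$ and $s$ are
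{\it binomially equivalent} if each of $\mu(r)$, $\mu(s)$ is a continuous
image of the other. The number $r$ is {\it refinable} if, whenever the
$\mu(r)$-measure of a cylinder is written as a finite sum of measures of
cylinders, that cylinder can be cut into clopen sets having the summands
as their measures.

\begin{theorem}[{Dougherty and Mauldin \cite[Theorem 2]{DM}}]\label{old}
The measures $\mu(r)$ and $\mu(s)$ are homeomorphic whenever
$r,s\in(0,1)$ are refinable and binomially equivalent.
\end{theorem}

They applied this to $r=1-r^4$ and $s=r^2$. Austin \cite{Au} showed that
binomial equivalence alone is not enough. Dougherty, Mauldin and Yingst
\cite{DMY} described refinability algebraically, and Yingst \cite{Y} then
determined exactly when two measures $\mu(r)$ and $\mu(s)$ are
homeomorphic. For larger alphabets there is Akin's theorem \cite{Ak} that
his good measures are classified by their values on clopen sets, together
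with the study of good Bernoulli measures in \cite{ADMY}.

These are existence theorems. The homeomorphism of \cite{NBO} is a simple
substitution of words, but the one in Theorem~\ref{old} is the limit of an
infinite sequence of choices, and the proof gives it no modulus of
continuity. To discuss regularity, let the distance between two distinct
points of $\Cantor_p$ be the measure of the smallest cylinder containing
both. Suppose that, for every $n$, the first $Cn+C'$ letters of $x$
determine the first $n$ letters of $h(x)$. Then
$h\colon\Cantor_p\to\Cantor_q$ is H\"older, with an exponent depending
only on $C$, $p$ and $q$. Conversely, every H\"older map satisfies a
condition of this form. Thus the H\"older maps are the same as for the
usual metric $2^{-n}$. Bi-Lipschitz maps between the spaces $\Cantor_p$
have been studied in connection with self-similar sets
\cite{FM,RRW,RRW2}, and they exist only under strong restrictions. We know
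of no earlier general result on regularity weaker than Lipschitz.

\begin{problem}
If two product measures are homeomorphic, how regular can the
homeomorphism be taken to be?
\end{problem}

We will show that it can always be taken bi-H\"older, and that it has a
finite description. No hypothesis on the weights or on the alphabets is
needed (Theorem~\ref{main}). Afterwards we find all two-letter pairs for
which the exponent can approach $1$ (Theorem~\ref{exponent}), and we show
that the result does not extend to Markov measures (Theorem~\ref{markov}).

It is convenient to calculate with multisets. For a multiplicative monoid
$M$ of positive numbers, let $\N[M]$ be the semiring of finite formal sums
$a=[c_1]+\dots+[c_m]$ with $c_j\in M$, where $[c][c']=[cc']$. The $c_j$
are the {\it members} of $a$, and an integer $n$ stands for $n[1]$. A
partition of $1$ is regarded as such a sum. For instance, $p^n$ lists the
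measures of the cylinders of length $n$ in $\Cantor_p$.

By a {\it space} we mean a compact metrizable space with a finite Borel
measure. An {\it isomorphism}, written $Z\cong Z'$, is a
measure-preserving homeomorphism. We write $aZ$ for the disjoint union of
$m$ copies of $Z$, with the measure on the $j$th copy multiplied by $c_j$.
Thus $\cyl w\cong[p_w]\Cantor_p$ and $p\,\Cantor_p\cong\Cantor_p$.

Let $S$ be a set of partitions of $1$. An {\it $S$-split} replaces one
term $[c]$ of a multiset by $[c]t$, for some $t\in S$. We write
$a\to_S b$ if $b$ is obtained from $a$ by finitely many (possibly zero)
$S$-splits. This relation is transitive, and it is preserved when both
sides are added to, or multiplied by, the same multiset. The tree
partitions of \cite{DM} are what one obtains with $S=\{p\}$.

\begin{definition}
A finite set $S$ of partitions of $1$ is a refining system for $p$ if
$p\in S$ and, for each $t\in S$, there is an $n$ with $t\to_S p^n$.
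\end{definition}

Refinability is a condition on infinitely many partitions, each of which
must be refined to a tree partition. Here there are only finitely many,
but every partition used in the refining must itself be refined in the
same way. For example, if $\lambda^3+\lambda^2=1$, then
$p=[\lambda]+[\lambda^5]$ and $q=[\lambda^2]+[\lambda^3]$ have the common
tree partition
\begin{equation}\label{nbo}
[\lambda^3]+[\lambda^5]+[\lambda^6]+[\lambda^7],
\end{equation}
so $\{p,q\}$ is a refining system for both.

A {\it queue automaton} is a deterministic machine with finitely many
states and finitely many first-in first-out queues, which reads its input
and writes its output from left to right. It runs in {\it linear time} if
it writes the $n$th letter within $O(n)$ steps, uniformly in the input.

\begin{theorem}\label{main}
For any partitions $p$ and $q$ of $1$, the following are equivalent.
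\begin{enumerate}
\item[(a)] The measures $\mu(p)$ and $\mu(q)$ are homeomorphic.
\item[(b)] Some finite set is a refining system for both $p$ and $q$.
\item[(c)] There is an isomorphism $h\colon\Cantor_p\to\Cantor_q$ such
that $h$ and $h^{-1}$ are H\"older and are computed in linear time by
queue automata.
\end{enumerate}
If these hold, there is an $\alpha>0$ such that every isomorphism
$\Cantor_p\to\Cantor_q$ is a uniform limit of maps as in {\rm(c)} which
are $\alpha$-H\"older in both directions.
\end{theorem}

The difficulty lies in getting from (a) to (b). Any one partition that can
be realized in $\Cantor_p$ is refined to a tree partition with the help of
finitely many others. These need further ones in turn, and we must show
that the process closes up. This will come from the Hilbert basis theorem
and the following standard cancellation device. In a commutative monoid,
$a\le b$ means that $b=a+z$ for some $z$.

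\begin{lemma}\label{cancel}
Suppose that $a+z=b+z$ in a commutative monoid, with $z\le Ka$ and
$z\le Kb$. Then $La=Lb$ for every integer $L\ge2K$.
\end{lemma}

\begin{proof}
For $0\le l<L$, one of $l$ and $L-l-1$ is at least $K$, so
$z\le lb+(L-l-1)a$. Hence $lb+(L-l)a=(l+1)b+(L-l-1)a$.
\end{proof}

\begin{theorem}\label{basis}
Let $p=[p_1]+\dots+[p_d]$ be a partition of $1$, let $\Gamma$ be a
finitely generated group of positive numbers containing the $p_j$, and put
$$T=\{t\in\N[\Gamma]: t\,\Cantor_p\cong\Cantor_p\}.$$
For $F\subseteq T$, let $R_F$ be the quotient of the semiring $\N[\Gamma]$
by the relations $t=1$, $t\in F$. Then there is a finite $F$ such that
every $t\in T$ equals $1$ in $R_F$.
\end{theorem}

\begin{proof}
Write $\Cantor$ for $\Cantor_p$. Let $M$ be the set of $c\in\Gamma$ such
that $[c]\Cantor$ is isomorphic to a clopen subset of $\Cantor$. The
complement of a clopen set is a finite disjoint union of cylinders, so $M$
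is also the set of all members of elements of $T$. It is a monoid
containing the $p_j$. If $c,c'\in\Gamma$ and $[c]\Cantor$ is isomorphic to
a clopen subset of $[c']\Cantor$, then $c/c'\in M$.

For each letter $i$, let $M_i=\{cp_i^{-k}:c\in M,\ k\ge0\}$, and let $G_i$
be the group of units of this monoid. Call $i$ {\it rigid} if
$p_j\notin G_i$ for all $j\ne i$. We obtain two facts by following the
constant sequence $i^\infty$.

First, $M_i$ is generated by $G_i$ and the $p_j$. To see this, let
$c\in M$ and embed $[c]\Cantor$ in $\Cantor$ as a clopen set. Choose a
cylinder $\cyl w$ inside this set which contains the image of $i^\infty$.
It contains the image of some $\cyl{i^k}$. Then $p_w/c$ and $cp_i^k/p_w$
both lie in $M$, so $c/p_w\in G_i$, as required. Since
$G_i\subseteq\Gamma$, it follows that $M_i$ is finitely generated, and so
the monoid ring $\Z[M_i]$ is Noetherian.

Second, each $t\in T$ has a member in $G_i$, and it has exactly one
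(counting multiplicity) if $i$ is rigid. Fix an isomorphism
$t\,\Cantor\to\Cantor$. The image of some copy $[c]\Cantor$ contains
$i^\infty$, and hence some $\cyl{i^k}$. Then $p_i^k/c\in M$, so
$c\in G_i$. Now let $c\in G_i$ be any member of $t$, and let $x$ be the
image of the point $i^\infty$ of the corresponding copy. If $w$ is an
initial segment of $x$, then $cp_i^k/p_w\in M$ for some $k$. A factor of a
unit is a unit, so $p_j\in G_i$ for every letter $j$ of $w$. For rigid $i$
this forces $x=i^\infty$, which can happen for only one copy.

We now choose a finite set $F_0\subseteq T$. It contains $p$. Also, for
each $i$ and each $c$ in a fixed finite set generating $G_i$ as a monoid,
it contains an element of $T$ with a member of the form $cp_i^k$. From now
on $F$ is finite and $F_0\subseteq F\subseteq T$. By the first fact, every
$c\in M_i$ satisfies
\begin{equation}\label{bounded}
[cp_i^k]\le1\quad\text{in $R_F$, for all large $k$.}
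\end{equation}

Fix $i$, and let $I=\bigcup_{j\ne i}p_jM_i$. This is $M_i\setminus G_i$ if
$i$ is rigid, and it is all of $M_i$ otherwise. Let $\N[I]$ be the set of
multisets with members in $I$. For $a,b\in\N[M_i]$, write $a\equiv_F b$ if
$a+z=b+z$ in $R_F$ for some $z\in\N[I]$. This is a semiring congruence on
$\N[M_i]$, modulo which summands from $\N[I]$ can be cancelled. We claim
that, for every $c\in G_i$,
\begin{equation}\label{unit}
[c]+z\equiv_F1+z'\quad\text{for some }z,z'\in\N[I].
\end{equation}
If $i$ is not rigid, take $z=1$ and $z'=[c]$. If $i$ is rigid, observe
that the $c\in G_i$ satisfying \eqref{unit} form a group. By the second
fact, this group contains the unique member in $G_i$ of each element of
$F_0$. So it contains $p_i$ and the chosen generators of $G_i$, which
proves the claim.

Next put
$$D_i(F)=\{a-b:\ a,b\in\N[I],\ 1+a\equiv_F1+b\}\subseteq\Z[M_i].$$
Because summands from $\N[I]$ cancel, whether $1+a\equiv_F1+b$ holds
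depends only on $a-b$, and $D_i(F)$ is an additive group. It is in fact an
ideal. Indeed, suppose that $1+a\equiv_F1+b$ and $c\in M_i$, so that
$[c]+[c]a\equiv_F[c]+[c]b$. If $c\in I$, cancel $[c]$ and add $1$. If
$c\in G_i$, add the $z$ of \eqref{unit}, replace $[c]+z$ by $1+z'$, and
cancel $z'$. Either way, $1+[c]a\equiv_F1+[c]b$.

The ideals $D_1(F),\dots,D_d(F)$ increase with $F$, and they lie in
Noetherian rings. We may therefore fix $F$ so that none of them grows when
$F$ is enlarged by finitely many elements of $T$. We show that this $F$
works.

Let $t\in T$. For each $i$ there are $z,z'\in\N[I]$ with
$t+z\equiv_F1+z'$. This is trivial if $i$ is not rigid, and otherwise it
follows from the second fact and \eqref{unit}. For $F'=F\cup\{t\}$ we get
$1+z\equiv_{F'}1+z'$, so $z-z'\in D_i(F')=D_i(F)$. Hence
$t+z\equiv_F1+z'\equiv_F1+z$, and therefore $t\equiv_F1$.

The rest of the calculation takes place in $R_F$. Put
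$y_i=\sum_{j\ne i}[p_j]$. By \eqref{bounded}, each $c\in I$ satisfies
$[cp_i^k]\le y_i$ for large $k$. Also $t$ has a member $c\in G_i$, and
\eqref{bounded} applied to $c^{-1}$ gives $[p_i^k]\le[c]\le t$ for large
$k$. So there are integers $k,N\ge1$ such that, for all $i$,
\begin{equation}\label{local}
[p_i^k]\,t+Ny_i=[p_i^k]+Ny_i
\qquad\text{and}\qquad [p_i^k]\le t.
\end{equation}
A word $w$ of length $dk$ contains some letter $i$ at least $k$ times, so
$[p_w]=[p_i^k]b$ with $b\le1$. Multiplying \eqref{local} by $b$, and using
$y_i\le1$, we get $[p_w]t+N=[p_w]+N$ and $[p_w]\le t$. Now sum over $w$.
Since $p^{dk}=1$, the result is $t+K=1+K$ and $1\le Kt$, where
$K=Nd^{dk}$. By Lemma~\ref{cancel},
\begin{equation}\label{multiples}
Lt=L\qquad\text{for all }L\ge2K^2.
\end{equation}

Finally take $n\ge\max(2K^2,N+k)$, and write
$$1=p^n=\sum_i[p_i^n]+m,$$
where $m$ is the sum of $[p_w]$ over the nonconstant words of length $n$.
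Such a word has at least $n$ rearrangements, all of the same weight, so
$mt=m$ by \eqref{multiples}. The words which have exactly one letter
different from $i$ among their first $n-k+1$ letters are nonconstant, and
they contribute $(n-k+1)[p_i^{n-k}]y_i$ to $m$. Thus
$N[p_i^{n-k}]y_i\le m$. Multiplying the equation in \eqref{local} by
$[p_i^{n-k}]$ now gives $[p_i^n]t+m=[p_i^n]+m$. Using this for
$i=1,\dots,d$ in turn, we find that
$$t=\sum_i[p_i^n]\,t+m=\sum_i[p_i^n]+m=1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (c) implies (a). Assume (a), and let $\Gamma$ be generated by the
members of $p$ and $q$. The set $T$ of Theorem~\ref{basis} is then the
same for $p$ and for $q$, and it contains both. Let $F$ be the finite set
given by that theorem for $p$. We may assume that $1\notin F$.

For $t=\sum_l[t_l]\in F$, choose an isomorphism
$t\,\Cantor_p\to\Cantor_p$. Choose $n$ so that the image of each
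$[t_l]\Cantor_p$ is a union of two or more cylinders of length $n$, and
let $U_l$ be the multiset of their measures. Then $[t_l^{-1}]U_l$ is a
partition of $1$ belonging to $T$. Splitting each $[t_l]$ by it turns $t$
into $\sum_lU_l=p^n$. Let $S_p\subseteq T$ consist of $p$, the elements of
$F$, and all these partitions $[t_l^{-1}]U_l$.

For $a,b\in\N[\Gamma]$, write $a\Rightarrow b$ if $a\to_{S_p}bp^n$ for
some $n\ge0$. This relation is reflexive and transitive, and it is
compatible with products. It is compatible with sums as well, because
$c\to_{S_p}cp^n$ for every $c$. Hence ``$a\Rightarrow b$ and
$b\Rightarrow a$'' is a semiring congruence. It identifies each $t\in F$
with $1$, so by Theorem~\ref{basis} it identifies each $t\in T$ with $1$.
In particular, every $t\in T$ satisfies $t\to_{S_p}p^n$ for some $n$.
Construct $S_q\subseteq T$ in the same way, and let $S=S_p\cup S_q$. Then
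\begin{equation}\label{all}
\text{each $t\in T$ satisfies $t\to_Sp^n$ and $t\to_Sq^{n'}$ for some
$n,n'$.}
\end{equation}
As $S\subseteq T$, this proves (b).

Now let $S$ be any refining system for both $p$ and $q$, and let
$Y=\prod_{t\in S}\Cantor_t$ with the product measure. We refer to the
factors as {\it tapes}, and to a product of cylinders as a {\it box}.
Cutting a box of measure $c$ according to the next letter on tape $t$
produces boxes whose measures are listed by $[c]t$. So every $S$-split can
be carried out on boxes.

We have $\prod_{t\in S}t\to_Sp^{n}$ for some $n\ge1$. Start with the boxes
that prescribe one letter on each tape, and perform these splits. We
obtain a partition of $Y$ into boxes $B_w$, indexed by the words $w$ of
length $n$ in the alphabet of $p$, such that $B_w$ has measure $p_w$. In
the same way we obtain boxes $B'_v$ of measure $q_v$, indexed by the words
of some length $n'\ge1$. Choose $L$ so that each of these boxes prescribes
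at most $L$ letters on each tape. Each prescribes at least one letter on
each tape.

Define $\phi_p\colon\Cantor_p\to Y$ as follows. Cut $x$ into blocks
$w_1,w_2,\dots$ of length $n$, and on each tape write in succession the
words prescribed there by $B_{w_1},B_{w_2},\dots$. For fixed $m$, the
cylinders $\cyl{w_1\cdots w_m}$ correspond to boxes of the same measures.
These boxes partition $Y$, and they prescribe between $m$ and $Lm$ letters
on every tape. Hence $\phi_p$ is an isomorphism. Define $\phi_q$
similarly, and let $h=\phi_q^{-1}\phi_p$. The first $nLm$ letters of $x$
determine the first $Lm$ letters on each tape, and these determine the
first $n'm$ letters of $h(x)$. So $h$ is H\"older, and by symmetry so is
$h^{-1}$.

To compute $h$, use one queue for each tape and repeat the following
cycle. Read $L$ blocks of the input and append the corresponding words to
the queues, which then hold at least $L$ letters each. Next follow the
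splits that produced the boxes $B'_v$, removing one letter from a queue at
each split, until a box $B'_v$ has been identified, and write $v$. A cycle
takes a bounded number of steps. The same method computes $h^{-1}$, and
(c) is proved.

For the last assertion, use the set $S$ satisfying \eqref{all}, and let
$g\colon\Cantor_p\to\Cantor_q$ be an isomorphism. Let $N$ be a multiple of
$n$. For each word $w$ of length $N$, write $g\cyl w$ as a disjoint union
of cylinders $\cyl v$ whose lengths are multiples of $n'$. Then
$\sum_v[q_v/p_w]$ lies in $T$, so it can be $S$-split to some $p^l$, and
so can $1$. Thus the box $\phi_p\cyl w$ and the union of the boxes
$\phi_q\cyl v$ can be cut into boxes with the same multiset of measures.
Pair these off, and map each box to its mate by exchanging the prescribed
prefixes. Doing this for all $w$ gives an isomorphism $\psi\colon Y\to Y$.
(Such prefix exchanges on several tapes are the maps which make up Brin's
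groups \cite{Br}.)

The isomorphism $\phi_q^{-1}\psi\phi_p$ takes each $\cyl w$ onto
$g\cyl w$, so it tends uniformly to $g$ as $N\to\infty$. The map $\psi$
shifts letters by a bounded amount, so the estimates above change only by
additive constants, and the H\"older exponent is unaffected. The automata
need only a finite initial phase in order to apply $\psi$ or $\psi^{-1}$.
\end{proof}

\begin{corollary}
If $r$ and $s$ are refinable and binomially equivalent, then a
bi-H\"older homeomorphism, computable in linear time in both directions,
takes $\mu(r)$ to $\mu(s)$. The same holds for every pair satisfying
Yingst's criterion, refinable or not.
\end{corollary}

One would like to replace ``H\"older'' by ``Lipschitz'', or at least by
``H\"older of every exponent less than $1$''. For homeomorphic $\mu(r)$
and $\mu(s)$, let $\alpha(r,s)$ be the supremum of those $\alpha\le1$ for
which some isomorphism is $\alpha$-H\"older in both directions. Rao, Ruan
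and Wang \cite{RRW} determined when two of the underlying metric spaces
are bi-Lipschitz equivalent. By adapting the comparison of cylinders used
in \cite{FM,RRW}, we show that there is a gap in all the remaining cases.

\begin{theorem}\label{exponent}
Let $\mu(r)$ and $\mu(s)$ be homeomorphic. Suppose that
$s\in\{r,1-r\}$, or that the pairs $\{r,1-r\}$ and $\{s,1-s\}$ are
$\{\lambda,\lambda^5\}$ and $\{\lambda^2,\lambda^3\}$ in some order, where
$\lambda^3+\lambda^2=1$. Then there is a bi-Lipschitz isomorphism. In
every other case, $0<\alpha(r,s)<1$.
\end{theorem}

\begin{proof}
For the exceptional pair, cut a sequence into the words of the tree
partition \eqref{nbo}, and replace each by the word of equal measure on
the other side. This map is bi-Lipschitz. Theorem~\ref{main} gives
$\alpha(r,s)>0$ in all cases.

Suppose then that $\alpha(r,s)=1$ and $s\notin\{r,1-r\}$. By \cite{NB},
$r$ and $s$ are algebraic. Let $p=(r,1-r)$ and $q=(s,1-s)$, and let
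$\Gamma$ be the group generated by their members. We claim that, for every
homomorphism $\chi$ from $\Gamma$ to the positive reals,
\begin{equation}\label{chi}
\chi(r)+\chi(1-r)\le1\iff\chi(s)+\chi(1-s)\le1.
\end{equation}
By symmetry, it is enough to refute the possibility that the left side
holds while $\rho=\chi(s)+\chi(1-s)>1$. The constants $C_j>0$ below depend
only on $r$, $s$ and $\chi$.

Let $h$ and $h^{-1}$ be $\alpha$-H\"older isomorphisms with constant
$A\ge1$. For $0<\delta<1$, let $P_\delta$ and $Q_\delta$ be the partitions
of $\Cantor_p$ and $\Cantor_q$ into maximal cylinders of measure at most
$\delta$. Their pieces have diameter at most $\delta$ and are more than
$\delta$ apart. Put $\eta=(\delta/A)^{1/\alpha}$ and
$\zeta=(\eta/A)^{1/\alpha}$. Then $h$ maps each piece of $P_\eta$ into a
piece of $Q_\delta$, and onto a union of pieces of $Q_\zeta$. For each
$\cyl v\in Q_\delta$, choose $\cyl{w(v)}\in P_\eta$ mapped into $\cyl v$.
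Its image is a union of cylinders $\cyl{vv'}$ with $v'$ of length $\ell$,
where $\ell$ can be chosen independently of $v$ with
$$\ell\le C_1(\alpha^{-2}-1)\log(1/\delta)+O(1)\qquad(\delta\to0).$$
So $p_{w(v)}/q_v$ is a sum of at most $2^\ell$ numbers
$s^i(1-s)^{\ell-i}$, and its logarithmic Weil height is at most $C_2\ell$.

The logarithms of the absolute values at all places embed $\Gamma$ as a
discrete subgroup of a finite-dimensional real vector space, and the
height is the restriction of a norm. Hence $|\log\chi|$ is at most a
constant times the height, and
$\chi(q_v)\le e^{C_3\ell}\chi(p_{w(v)})$. The words $w(v)$ are distinct,
and the sum of $\chi(p_w)$ over $P_\eta$ is at most $1$. On the other
hand, each $v$ has length at least $C_4\log(1/\delta)$. Therefore
$$\rho^{\,C_4\log(1/\delta)}\le\sum_{\cyl v\in Q_\delta}\chi(q_v)
\le e^{C_3\ell}.$$
Letting $\delta\to0$ gives $C_4\log\rho\le C_1C_3(\alpha^{-2}-1)$, which
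is false for $\alpha$ near $1$. This proves \eqref{chi}.

Each side of \eqref{chi} defines a nonempty closed convex set of
functionals $f=\log\chi$ on $\Gamma\otimes\R$. The recession cone of the
first is given by $f(r)\le0$, $f(1-r)\le0$, and similarly for the second.
By duality, $r,1-r$ and $s,1-s$ generate the same convex cone in
$\Gamma\otimes\R$.

If this cone is two-dimensional, then, after exchanging $s$ and $1-s$ if
necessary, $s=r^a$ and $1-s=(1-r)^b$ with $a,b>0$. Also $\chi(r)$ and
$\chi(1-r)$ can be prescribed freely, so \eqref{chi} gives
$z^a+(1-z)^b\le1$ for all $z\in(0,1)$. Letting $z$ tend to $0$ and to $1$
shows that $a,b\ge1$. Equality holds at $z=r$, so $a=b=1$, contrary to
assumption.

Hence the cone is a ray and $\Gamma$ is cyclic. Its generator
$\gamma\in(0,1)$ satisfies $\gamma^a+\gamma^b=\gamma^c+\gamma^d=1$ for two
different pairs $\{a,b\}$, $\{c,d\}$ of positive integers. Two such pairs
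must be $\{k,5k\}$ and $\{2k,3k\}$ for some $k$. This consequence of
Ljunggren's theorem on trinomials \cite{Lj} is the last step in the proof
of the two-branch theorem of \cite{RRW}; see also
\cite[Section 3]{RRW2}. So we are in the exceptional case, with
$\lambda=\gamma^k$.
\end{proof}

In particular, $0<\alpha(r,r^2)<1$ for the root of $r^4+r=1$ treated in
\cite{DM}.

The other natural strengthening of Theorem~\ref{main} is to allow Markov
measures. Our next theorem shows that this fails badly.

\begin{theorem}\label{markov}
There are homeomorphic shift-invariant Markov measures $\nu$ and $\nu'$ on
a full shift, with all transition probabilities positive, and a constant
$c>0$, with the following property. If $g$ is any continuous map taking
$\nu$ to $\nu'$, and the first $m$ letters of $x$ always determine the
first $n\ge1$ letters of $g(x)$, then $m\ge c\,3^{n/3}$. In particular, no
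H\"older map takes $\nu$ to $\nu'$.
\end{theorem}

We begin with the construction. Fix a transcendental $\theta\in(0,1/4)$.
Each $f\in\Q(\theta)$ is both a real number and a rational function, and
we write $f(\xi)$ for its value at $\theta=\xi$. Call $f$ {\it admissible}
if it is a positive real number, it has no pole at $1$, and $f(1)\ge0$.
Put $u=1-2\theta$ and $u'=1-4\theta$, and consider the following
transition matrices on the states $0,1$:
$$
P=\begin{pmatrix}u&2\theta\\ (1-\theta)/2&(1+\theta)/2\end{pmatrix},
\qquad
P'=\begin{pmatrix}u'&4\theta\\ 1-\theta&\theta\end{pmatrix}.
$$
Since $P=(I+P')/2$, they have the same stationary distribution, namely
$\pi=(1-\theta,\,4\theta)/(1+3\theta)$. The obstruction to regularity will
be that $|u(1)|=1$ while $|u'(1)|=3$.

We multiply both chains by a Bernoulli measure, chosen to supply enough
splits. Let
$$E_1=\{\theta,\ (1+\theta)/2,\ u^2,\ uu'\},\qquad
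E=E_1\cup\{1-\theta,\ (1-\theta)u\}.$$
All of these are admissible, and those in $E_1$ do not vanish at $1$.
Write each $f\in E$ as $f_+-f_-$, where $f_+$ and $f_-$ are (possibly
empty) sums of terms $2^l\theta^k$ with $l\in\Z$ and $k\ge0$. Let
$\varepsilon\le1/4$ be a power of $1/2$, and let $S$ consist of the
following partitions of $1$:
\begin{enumerate}
\item[(i)] $[1/2]+[1/2]$;
\item[(ii)] for each $f\in E$, the terms of $\varepsilon f_+$ together
with $1-\varepsilon f_+$;
\item[(iii)] for each $f\in E$, the number $\varepsilon f$ together with
the terms of $\varepsilon f_-$ and $1-\varepsilon f_+$;
\item[(iv)] for each $f\in E_1$, $[\varepsilon/f]+[1-\varepsilon/f]$.
\end{enumerate}
We take $\varepsilon$ so small that all members of these partitions are
admissible. Let $Y=\prod_{t\in S}\Cantor_t$, regarded as a Bernoulli shift
on the product alphabet. The measures $\nu$ and $\nu'$ are the products of
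the measure on $Y$ with the stationary Markov measures of $P$ and $P'$.

For $v\in\{0,1\}$, a {\it $v$-sequence} is a sequence
$$a_n=[k_1\cdots k_{n-1}(1-k_n)],\qquad n\ge1,$$
in which each $k_n$ is either $P_{vv}$ or $P'_{vv}$. For a space $Z$, let
$W(a,Z)$ be the one-point compactification of the disjoint union of the
spaces $a_nZ$, with measure zero at the added point $\infty$.

We will compare $v$-sequences by means of states on an ordered group.
Extreme states are used as in Handelman's work on positive polynomials
\cite{Ha}. We also need the following theorem of Goodearl and Handelman
\cite[Chapter 4]{G}. In a partially ordered abelian group with an order
unit, an element on which every state is strictly positive has a positive
integer multiple which is an order unit.

\begin{lemma}\label{sequences}
If $a$ and $a'$ are $v$-sequences for the same $v$, then
$W(a,Z)\times Y\cong W(a',Z)\times Y$ for every space $Z$.
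\end{lemma}

\begin{proof}
Let $R$ be the quotient of $\N[\R_{>0}]$ by the relations $t=1$, $t\in S$.
Since $tY\cong Y$ for $t\in S$, an equation $b=b'$ in $R$ implies
$bZ\times Y\cong b'Z\times Y$.

Let $M$ be the monoid generated by $2$ and the members of the partitions
in $S$, and let $R_0$ be the image of $\N[M]$ in $R$. By (i), $[2]=2$ in
$R$. So for every $c\in M$ there is an integer $N$ with $[c]\le N$ in
$R_0$. The monoid $M$ contains $E$, and $2$, $u'/u$ and the elements of
$E_1$ are units of $M$. Put
$$
\begin{array}{lll}
\Lambda=R_0+R_0[u],& e=1+[u]&\text{if }v=0,\\[2pt]
\Lambda=R_0[1-\theta],& e=[1-\theta]&\text{if }v=1.
\end{array}
$$
In the monoid $\Lambda$, every element is bounded by a multiple of $e$.
Call $b\in\Lambda$ {\it full} if $e\le Nb$ in $\Lambda$ for some $N$. If
$v=0$, then $a_n$ has the form $[c]$ for odd $n$ and $[c][u]$ for even
$n$, with $c$ a unit of $M$. If $v=1$, then $a_n=[c]e$ with $c$ a unit. In
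both cases $a_n+a_{n+1}$ is full.

Let $G$ be the Grothendieck group of $\Lambda$, with the image of
$\Lambda$ as positive cone and with order unit $e$. It is partially
ordered, since adding up the members of a multiset gives a homomorphism
$G\to\R$ which is strictly positive on $\Lambda\setminus\{0\}$. Two full
elements $b,b'$ with the same image in $G$ are equal. Indeed,
Lemma~\ref{cancel} gives $2^lb=2^lb'$ for large $l$, and we may multiply
by $[2^{-l}]$.

A state is a homomorphism $\varphi\colon G\to\R$ which is nonnegative on
$\Lambda$ and has $\varphi(e)=1$. Let $\varphi$ be an extreme state. For
$c\in M$, the functional $b\mapsto\varphi([c]b)$ lies between $0$ and a
multiple of $\varphi$ on $\Lambda$. It therefore equals $\chi(c)\varphi$
for some $\chi(c)\ge0$. The function $\chi$ is multiplicative, and its sum
over the members of any $t\in S$ is $1$. Put $\xi=\chi(\theta)$. From (i)
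we get $\chi(2)=2$. Then (ii) and (iii) give $\chi(f)=f(\xi)$ for
$f\in E$, and (iv) gives $f(\xi)\ge\varepsilon$ for $f\in E_1$. In
particular $\varepsilon\le\xi\le1$.

Suppose first that $\xi<1$. From $(1-\xi)u(\xi)\ge0$ we get
$0\le u(\xi)\le1$, and then $u(\xi)u'(\xi)\ge\varepsilon$ gives
$u'(\xi)\ge\varepsilon$. Hence $\xi<1/4$, and all diagonal entries of $P$
and $P'$ have values in $[\varepsilon,1-\varepsilon]$ at $\xi$. If $v=0$,
computing $\varphi([(1-\theta)u])$ in two ways shows that
$\varphi([u])=u(\xi)\varphi(1)$. For either $v$, it follows that the
partial sums $s_n=a_1+\dots+a_n$ satisfy
\begin{equation}\label{interior}
\varphi(s_n)=\kappa\bigl(1-k_1(\xi)\cdots k_n(\xi)\bigr).
\end{equation}
Here $\kappa=1/(1+u(\xi))$ if $v=0$, and $\kappa=1/(1-\xi)$ if $v=1$, so
$\kappa$ does not depend on the sequence.

Suppose next that $\xi=1$. Then $\chi$ equals $1$ at $\theta$,
$(1+\theta)/2$ and $u^2$, and $\chi(u'/u)=3$. If $v=0$, then
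$\varphi(a_n)$ is at least $2\varphi(1)$ for odd $n$ and at least
$2\varphi([u])$ for even $n$. If $v=1$, then $\varphi(a_n)\ge1/2$. In both
cases
\begin{equation}\label{boundary}
\varphi(a_n+a_{n+1})\ge1.
\end{equation}

Let $s'_m$ denote the partial sums of $a'$, and fix $n$. For all large $m$
we have $\varphi(s'_m)>\varphi(s_n)$ for all extreme states at once. When
$\xi<1$, this follows from \eqref{interior} as soon as
$(1-\varepsilon)^m<\varepsilon^n$. When $\xi=1$, it follows from
\eqref{boundary}, because $s_n$ is bounded by a fixed multiple of $e$. The
states form a compact convex set, so $b=s'_m-s_n$ attains its minimum at
an extreme state, and is strictly positive at every state. By the theorem
quoted above, $Nb\ge e$ in $G$ for some $N$. Since $b$ is bounded below by
a negative multiple of $e$, division with remainder gives $2^lb\ge e$ for
large $l$. Thus $b\ge[2^{-l}]e$, and $b$ is the image of a full element of
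$\Lambda$. The same argument applies with $a$ and $a'$ exchanged.

We can therefore choose $2\le n_1<n_2<\cdots$, and full elements
$c_1=s_{n_1},c_2,c_3,\dots$, so that the partial sums of the $c_l$ in $G$
are $s_{n_1},s'_{n_2},s_{n_3},s'_{n_4},\dots$. This divides $a$ and $a'$
into consecutive blocks, each of at least two terms, whose sums in $G$ are
respectively
$$c_1,\ c_2+c_3,\ c_4+c_5,\ \dots\qquad\text{and}\qquad
c_1+c_2,\ c_3+c_4,\ \dots.$$
All the elements concerned are full, so these equations hold in $R$.

Represent each $c_l$ by a multiset. The part of $W(a,Z)\times Y$ or
$W(a',Z)\times Y$ lying over a block with sum $c_l+c_{l+1}$ is isomorphic
to $(c_l+c_{l+1})Z\times Y$. We can choose this isomorphism so that it
leaves the first $l$ letters of the $Y$-coordinate unchanged, because $Y$
is the product of the finite space of those letters with a copy of $Y$. In
this way both spaces, with $\{\infty\}\times Y$ removed, are identified
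with the disjoint union of the spaces $c_lZ\times Y$. Extend the resulting
map by the identity on $\{\infty\}\times Y$. Late blocks are sent to late
blocks, and more and more letters of $Y$ are left unchanged, so the
extension and its inverse are continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{markov}]
Let $X_v$ be $\{0,1\}^{\N}$ with the law of the future of the $P$-chain
started at $v$, and let $Z_v=X_v\times Y$. Define $Z'_v$ in the same way
from $P'$. Decomposing according to the first visit to $1-v$ shows that
$X_v\cong W(a,X_{1-v})$, where $a$ is the $v$-sequence with all
$k_n=P_{vv}$. Likewise $\bigsqcup_w[P'_{vw}]X_w\cong W(a',X_{1-v})$, where
$a'$ differs only in having $k_1=P'_{vv}$. By Lemma~\ref{sequences}, the
spaces $Z_0,Z_1$ therefore satisfy all of the equations
\begin{equation}\label{equations}
Z_v\cong\bigsqcup_w[P_{vw}]Z_w,\qquad
Z_v\cong\bigsqcup_w[P'_{vw}]Z_w,\qquad
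Z_v\cong tZ_v\quad(t\in S).
\end{equation}
By the same reasoning, so do $Z'_0,Z'_1$.

Call two spaces $U$ and $U'$ {\it partners} if
$U\cong\bigsqcup_j[c_j]Z_{v_j}$ and $U'\cong\bigsqcup_j[c_j]Z'_{v_j}$ for
the same finite list of pairs $(c_j,v_j)$. Partners have equal total
measure. Suppose a partition of $U$ into nonempty clopen sets is given.
For large $n$, its pieces are unions of cylinders of length $n$ in the
spaces $Z_{v_j}$. The decomposition into these cylinders is obtained by
repeated use of the first and third equations in \eqref{equations}. The
$Z'_v$ satisfy the same equations, so $U'$ can be partitioned into clopen
partners of the given pieces. The second and third equations give the
corresponding statement with $U$ and $U'$ exchanged.

The spaces carrying $\nu$ and $\nu'$ are the partners
$\bigsqcup_v[\pi_v]Z_v$ and $\bigsqcup_v[\pi_v]Z'_v$. Refine alternately
on the two sides, each time by the cylinders of the next length. We obtain
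nested clopen partitions with meshes tending to $0$, together with
compatible measure-preserving bijections between them. These determine a
homeomorphism taking $\nu$ to $\nu'$. (This is Vaught's back-and-forth
argument \cite{V}, in the form used for Theorem~\ref{old} in \cite{DM}.)

It remains to prove the lower bound. The measure of a clopen set, under
either $\nu$ or $\nu'$, is a rational function of $\theta$ with no pole at
$1$. Write $\partial f$ for the derivative of $f$ at $1$. The
$\nu$-measure of a cylinder of length $m$ is a product of $2m$ factors: an
entry of $\pi$, $m-1$ entries of $P$, and $m$ weights of letters of $Y$.
At $\theta=1$, the weights of the letters of $Y$ are nonnegative and have
sum $1$. The absolute values of the entries of $P(1)$ form the matrix
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$, whose $k$th
power has norm $O(k+1)$. Apply the product rule and sum over all
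cylinders. Each of the $2m$ positions of the differentiated factor
contributes $O(m^2)$, so
$$\sum_{|w|=m}\bigl|\partial\,\nu\cyl w\bigr|\le Cm^3$$
for a constant $C$.

Let $V$ be the set on which the first $n$ states of the two-state chain
are all $0$. Then $\nu'(V)=\pi_0(u')^{n-1}$, so
$|\partial\,\nu'(V)|=3^{n-1}/4$. If $g$ and $m$ are as in the theorem,
$g^{-1}(V)$ is a union of cylinders of length $m$, and its $\nu$-measure
is $\nu'(V)$. Since $\theta$ is transcendental, this is an identity of
rational functions. Hence $3^{n-1}/4\le Cm^3$.
\end{proof}

We add two remarks on Theorem~\ref{main}. First, the queues cannot be
omitted. An isomorphism computed by a finite automaton without queues maps
each cylinder onto one of finitely many clopen sets, preceded by the word
written so far. Since it preserves measure, it is then bi-Lipschitz. By
Theorem~\ref{exponent}, this is impossible for all the nontrivial
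two-letter pairs other than that of \cite{NBO}.

Second, no single exponent works for all $p$ and $q$. Let $p$ and $q$ be
uniform on $2\cdot3^k$ letters and on $6$ letters, with $k\ge1$. Together
with the uniform partitions into two and three parts, they form a refining
system for both. But the number $6^{-n}$ is the measure of a union of
cylinders of length $m$ in $\Cantor_p$ only if $m\ge n$. So a
measure-preserving map $\Cantor_p\to\Cantor_q$ has H\"older exponent at
most $\log6/\log(2\cdot3^k)$.

A refining system yields an explicit exponent, but our proof that one
exists uses the ascending chain condition and gives no bound on its size.
We have not determined the best exponent for any nonexceptional two-letter
pair.

\begin{problem}
What is the value of $\alpha(r,s)$? In particular, what is it when
$r^4+r=1$ and $s=r^2$?
\end{problem}

The proof of Theorem~\ref{markov} depends on differentiating with respect
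to a transcendental parameter, which leaves the following question.

\begin{problem}
If two fully supported Markov measures with algebraic transition
probabilities are homeomorphic, is there a bi-H\"older homeomorphism
taking one to the other?
\end{problem}

\end{document}
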